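\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A dimension count for zeroth $\mathbb{A}^1$-homology]{A dimension count for the zeroth $\mathbb{A}^1$-homology of smooth proper varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{motivic homotopy theory, $R$-equivalence}
\subjclass[2020]{Primary 14F42; Secondary 14E05}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\D}{{\mathbf{D}}}
\newcommand{\A}{{\mathbb{A}^1}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\br}{{br}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\begin{abstract}
We give a short proof of Koizumi's theorem that, over any field, the zeroth $\mathbb{A}^1$-homology sheaf of a smooth proper variety is freely generated by its birational connected components.
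The proof is a dimension count on the cone of the comparison map, and uses neither unramified sheaves nor Gabber's presentation lemma.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an arbitrary field and $X$ a smooth proper variety over $k$.
Asok-Morel \cite{AM} constructed a Nisnevich sheaf $\pi_0^\br(X)$, receiving a morphism from $X$, whose sections over a smooth variety $U$ are the $R$-equivalence classes of $k(U)$-points of $X$.

A linear counterpart is Morel's sheaf $H_0^\A(X)$, the zeroth homology of the $\A$-localization $L_\A\Zbb(X)$ of the free abelian sheaf on $X$ \cite{Mor05,Mor12}.
Asok-Haesemeyer \cite{AH} compared the two sheaves in order to show that $H_0^\A(X)$ detects rational points.
We give a new proof of the precise relation between them, which is due to Koizumi \cite[Theorem 4.5]{Koi}:

\begin{theorem}[see Theorem \ref{main}]\label{intro1}
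	Let $X$ be a smooth proper variety over a field $k$.
	Then the morphism $H_0^\A(X)\to \Zbb(\pi_0^\br(X))$ induced by $X\to\pi_0^\br(X)$ is an isomorphism.
	In particular, the abelian group $H_0^\A(X)(k)$ is free on the set $X(k)/R$.
\end{theorem}

Earlier proofs by Shimizu \cite{Shi} and by Hogadi (unpublished, see \cite{Koi}) assumed resolution of singularities.
Maity \cite{Mai} has recently given another proof, in the setting of birational homotopy theory, which covers colimits of proper schemes over a perfect field.
Koizumi shows that the two sides have the same universal property.
This takes three theorems of Morel: stable connectivity, the unramifiedness of strictly $\A$-invariant sheaves, and the reconstruction of unramified sheaves from data on fields and discrete valuations.
The first two rest on Gabber's presentation lemma.

We assume none of these results, and we construct no inverse morphism.
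Instead we augment the Suslin complex of $\Zbb(X)$ to a complex
$$
	\cdots\to \Zbb(X)(\Delta^1\times -)\to \Zbb(X)\to \Zbb(\pi_0^\br(X))
$$
ending in degree $0$.
Its $H_0$ is supported in codimension $\geq 2$ by the valuative criterion of properness, and its $H_1$ is supported in codimension $\geq 1$ by the definition of $R$-equivalence.
Theorem \ref{intro1} therefore follows from the case $m=2$ of the next statement:

\begin{theorem}[see Theorem \ref{connectivity}]\label{intro2}
	Let $C$ be a complex of Nisnevich sheaves on $\Sm_k$ and $m$ an integer.
	Suppose that, for all $U\in\Sm_k$ and $j\in\Zbb$, every element of $H_j(C(U))$ vanishes outside some closed subset of $U$ of codimension $\geq m-j$.
	Then $H_n(L_\A C)=0$ for all $n<m$.
\end{theorem}

We do not claim Theorem \ref{intro2} as new.
It is a form of Morel's connectivity theorem \cite{Mor05}, with a hypothesis in the spirit of Ayoub's weak connectivity \cite{Ayo} and the perverse connectivity of Bouis-Kundu \cite{BK}.
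As in those works, one first counts dimensions over function fields and then passes to henselian local rings.
Our contribution is the observation that Theorem \ref{intro1} is an instance of this principle, together with a direct treatment of the second step (Lemma \ref{generic}), in which one explicit curve replaces the presentation lemma over every field.

Section 2 shows that $\Zbb(\pi_0^\br(X))$ is $\A$-local.
Section 3 proves Theorem \ref{intro2} in full, and Section 4 deduces Theorem \ref{intro1}.
We take from the literature the existence of $\pi_0^\br(X)$ and of $L_\A$, which is needed to state the theorem, and otherwise only standard facts on sheaves and complexes.

\subsection*{Notations}
We write $\Sm_k$ for the category of smooth separated $k$-schemes of finite type.
Its connected objects are \emph{smooth varieties}, and a \emph{function field} is the field $k(U)$ of a smooth variety $U$.
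The empty set has infinite codimension.

Sheaves and cohomology refer to the Nisnevich topology, and $\D(\Sm_k)$ is the unbounded derived category of abelian sheaves on $\Sm_k$.
For a complex $C$ we write $H_jC=H^{-j}C$ for its homology sheaves and $\Hbb^i(U,C)$ for its hypercohomology.
We write $\Zbb[S]$ for the free abelian group on a set, and $\Zbb(S)$ for the free abelian sheaf on a sheaf.

As usual, presheaves such as $\Hbb^i(-,C)$ are extended by colimits to cofiltered limits of objects of $\Sm_k$ with affine \'etale transition maps.
This applies to function fields, to henselian local schemes of smooth varieties, and to smooth schemes over these.
For such a scheme $T$ and a sheaf $M$, the group $H^a(T,M)$ is the cohomology of the restriction of $M$ to the small site $T_\Nis$.

We use two standard facts (see \cite[\S1.2]{KS} and \cite[\S3.1]{MV}), which persist under the above limits.
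\begin{itemize}
	\item[(N1)] On a noetherian scheme of finite dimension $d$, cohomology vanishes in degrees $>d$ and commutes with filtered colimits of sheaves.
	Consequently the spectral sequence $H^a(T,H_jC)\Rightarrow\Hbb^{a-j}(T,C)$ converges for every complex $C$, and $\Hbb^i(T,-)$ commutes with filtered colimits of complexes.
	\item[(N2)] Let $W\to T$ be an \'etale morphism which is an isomorphism over a closed subscheme $Z\subset T$.
	Then classes in $\Hbb^i(W,C)$ and $\Hbb^i(T\setminus Z,C)$ which agree on $W\times_T(T\setminus Z)$ are restrictions of a common class in $\Hbb^i(T,C)$.
\end{itemize}

A complex $E$ is \emph{$\A$-local} if all the presheaves $\Hbb^i(-,E)$ are $\A$-invariant.
The inclusion of the $\A$-local complexes in $\D(\Sm_k)$ has a left adjoint $L_\A$ \cite[\S6.2]{Mor12}.
It is triangulated, it inverts the projections $C\otimes\Zbb(\A)\to C$, and its kernel is closed under direct sums.

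\section{Birational connected components}

In this section $X$ is a smooth proper variety over $k$.
For a function field $F$, \emph{$R$-equivalence} is the equivalence relation on $X(F)$ generated by $\gamma(0)\sim\gamma(1)$ for $\gamma\in X(\Abb^1_F)$.
A presheaf $S$ is \emph{birational} if $S(U)\to\prod_\eta S(\eta)$ is bijective for every $U\in\Sm_k$, where $\eta$ runs over the generic points of $U$.

By definition, $P=\pi_0^\br(X)$ is the birational sheaf of \cite[Theorem 6.2.1]{AM}.
It comes with a morphism $X\to P$ which induces a bijection $X(F)/R\cong P(F)$ for every function field $F$.
We use nothing else about it.
The following lemma is known (see \cite{AM} and \cite[Lemma 2.4]{AH}); we include a direct proof.

\begin{lemma}\label{local}
	We have $\Zbb(P)(U)=\Zbb[P(U)]$ for every smooth variety $U$, and the sheaf $\Zbb(P)$ is $\A$-local.
\end{lemma}

\begin{proof}
	Define a birational presheaf by $M(V)=\bigoplus_i\Zbb[P(V_i)]$, where the $V_i$ are the connected components of $V\in\Sm_k$.
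	Let $U$ be a smooth variety with generic point $\iota\colon\eta=\Spec F\to U$.
	Every covering of the spectrum of a field splits, so the restriction $N$ of $M$ to $\eta_\Nis$ is a sheaf, and $H^a(\eta,N)=0$ and $R^a\iota_*N=0$ for $a>0$.
	By birationality, the restriction of $M$ to $U_\Nis$ is $\iota_*N$.
	Hence $M$ is a sheaf, so that $M=\Zbb(P)$, and $H^a(U,M)=0$ for $a>0$.

	It remains to see that $P(U)\to P(\Abb^1_U)$ is bijective.
	The zero section shows that it is injective.
	By birationality, the map is identified with $X(F)/R\to X(F(t))/R$.
	Since $X$ is proper, a point of $X(F(t))$ extends to a morphism $g\colon\Abb^1_F\to X$.
	The morphism $\Abb^1_{F(t)}\to X$ given by $s\mapsto g(st)$ joins this point to $g(0)\in X(F)$, which proves surjectivity.
\end{proof}

\section{Connectivity of $\Abb^1$-localizations}

We begin with a well-known formula for $L_\A$.
Let $\Delta^\bullet$ be the cosimplicial scheme of algebraic simplices $\Delta^p\cong\Abb^p$.
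For a complex of sheaves $C$, put $C^{\Delta^p}=C(\Delta^p\times-)$, and let $\Sing C$ be the direct sum total complex of $C^{\Delta^\bullet}$.
The simplicial degree gives an exhaustive increasing filtration of $\Sing C$, split in each degree, with graded pieces $C^{\Delta^p}[p]$ for $p\geq0$.

\begin{lemma}\label{sing}
	Let $C$ be a complex of sheaves.
	\begin{enumerate}
		\item The functor $L_\A$ inverts $C\to\Sing C$.
		\item Let $F$ be a function field and $i\in\Zbb$.
		If $\Hbb^{i+p}(\Abb^p_F,C)=0$ for all $p\geq0$, then $\Hbb^i(F,L_\A C)=0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) The total complex of the constant simplicial object $C$ is a subcomplex of $\Sing C$, and is homotopy equivalent to $C$.
	The quotient is filtered with graded pieces $Q_p[p]$, where $Q_p=C^{\Delta^p}/C$.
	Contracting $\Delta^p$ linearly to a vertex gives a morphism $Q_p\otimes\Zbb(\A)\to Q_p$ which is the identity at $1$ and zero at $0$.
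	So $L_\A$ kills every $Q_p$, and hence kills the quotient.

	(2) We may assume that $C$ is K-injective.
	Then so is $C^{\Delta^p}$, because $(-)^{\Delta^p}$ has the exact left adjoint $-\otimes\Zbb(\Delta^p)$.
	Thus, for all $U\in\Sm_k$ and $q\in\Zbb$, the map $H^q(E(U))\to\Hbb^q(U,E)$ is bijective when $E$ is a graded piece of $\Sing C$.
	By the five lemma and (N1), it is also bijective for $E=\Sing C$.
	The presheaves $U\mapsto H^q((\Sing C)(U))$ are $\A$-invariant by the usual prism homotopy \cite[Lemma 2.18 and Corollary 2.19]{MVW}.
	So $\Sing C$ is $\A$-local, and $L_\A C\cong\Sing C$ by (1).

	It follows that $\Hbb^i(F,L_\A C)=H^i((\Sing C)(F))$.
	The graded pieces of $(\Sing C)(F)$ have $i$-th cohomology $\Hbb^{i+p}(\Abb^p_F,C)=0$, so this group vanishes.
\end{proof}

\begin{lemma}\label{support}
	Let $G$ be an abelian presheaf on $\Sm_k$ with associated sheaf $G_\Nis$, and let $c\in\Zbb$.
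	Suppose that every section of $G$ vanishes outside some closed subset of codimension $\geq c$.
	Then $H^a(\Abb^p_F,G_\Nis)=0$ for every function field $F$ and all $a>p-c$.
\end{lemma}

\begin{proof}
	Put $T=\Abb^p_F$, and let $\Gcal$ be the restriction of $G_\Nis$ to $T_\Nis$.
	For a closed subset $Z\subset T$, let $\Gcal_Z\subset\Gcal$ be the subsheaf of sections which vanish over $T\setminus Z$.
	If $V$ is \'etale over $T$, then an element of $G(V)$ vanishes outside a closed subset of dimension $\leq p-c$, and the closure of the image of this subset in $T$ again has dimension $\leq p-c$.
	Since these elements generate $\Gcal$, it is the filtered union of the $\Gcal_Z$ with $\dim Z\leq p-c$.
	Each $\Gcal_Z$ is the direct image of a sheaf on $Z_\Nis$, and direct image along a closed immersion is exact.
	The claim now follows from (N1).
\end{proof}

The next lemma is a henselian form of the injectivity theorem of \cite{CTHK}.
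It is usually deduced from a presentation lemma; see \cite{SS} and \cite[Proposition 3.6]{BK} for Nisnevich-local versions.
Our proof combines Nagata's substitution from Noether normalization with the device, familiar from \cite{OP}, of pulling back to a relative curve with a section.

\begin{lemma}\label{generic}
	Let $E$ be an $\A$-local complex and $U\in\Sm_k$.
	If $\alpha\in\Hbb^i(U,E)$ vanishes on a dense open subset of $U$, then it vanishes on $S=\Spec\Ocal^h_{U,x}$ for every $x\in U$.
\end{lemma}

\begin{proof}
	After shrinking $U$ around $x$, there is an \'etale morphism $\pi\colon U\to\Abb^n$.
	The image of a nowhere dense closed subset of $U$ lies in a hypersurface, so there is a nonzero polynomial $f$ over $k$ such that $\alpha$ vanishes on the open set $\{f\circ\pi\neq0\}$.
	We may assume that $x$ does not lie in this open set.
	Let $\sigma\colon S\to U$ be the canonical morphism, and write $\pi\circ\sigma=(a_1,\dots,a_n)$.
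	Choose $N>\deg f$ and consider
	$$
		\gamma\colon\Abb^1_S\to\Abb^n;\quad t\mapsto(a_1+t,\ a_2+t^N,\ \dots,\ a_n+t^{N^{n-1}}).
	$$
	The monomials occurring in $f$ pull back to monic polynomials in $t$ of pairwise distinct degrees.
	So $f\circ\gamma$ has leading coefficient in $k^\times$, and its zero scheme $Z\subset\Abb^1_S$ is finite over $S$.
	As $S$ is henselian, $Z$ is a finite disjoint union of henselian local schemes.
	The closed point $z$ of the zero section lies on $Z$; let $Z_0$ be the component containing it.
	Since $t-1$ is a unit on the local scheme $Z_0$, the section $t=1$ does not meet $Z_0$.

	The scheme $W=\Abb^1_S\times_{\gamma,\Abb^n,\pi}U$ is \'etale over $\Abb^1_S$, and $\tau=(0,\sigma)\colon S\to W$ lifts the zero section.
	The image $w$ of the closed point of $S$ lies over $z$ and has the same residue field.
	By Hensel's lemma, $W\to\Abb^1_S$ has a section over $Z_0$ passing through $w$.
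	Its image $Z_0'$ is open in the preimage $W_Z$ of $Z$.
	Let $W'$ be the complement in $W$ of the closed subset $W_Z\setminus Z_0'$.
	Then:
	\begin{itemize}
		\item $W'\to\Abb^1_S$ is \'etale, and is an isomorphism over $Z_0$;
		\item $\alpha$ vanishes on $W'\setminus Z_0'$, because $f\circ\pi$ is invertible there;
		\item $\tau$ factors through $W'$, because $S$ is local and $w\in W'$.
	\end{itemize}
	By (N2) there is a class $\beta\in\Hbb^i(\Abb^1_S,E)$ which restricts to $\alpha|_{W'}$ on $W'$ and to zero on $\Abb^1_S\setminus Z_0$.
	Since $E$ is $\A$-local, we obtain
	$$
		\sigma^*\alpha=\tau^*(\alpha|_{W'})=\beta|_{t=0}=\beta|_{t=1}=0.\qedhere
	$$
\end{proof}

\begin{theorem}\label{connectivity}
	Let $C$ be a complex of sheaves on $\Sm_k$ and $m$ an integer.
	Suppose that, for all $U\in\Sm_k$ and $j\in\Zbb$, every element of $H_j(C(U))$ vanishes outside some closed subset of $U$ of codimension $\geq m-j$.
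	Then $H_n(L_\A C)=0$ for all $n<m$.
\end{theorem}

\begin{proof}
	Let $n<m$, let $p\geq0$ and let $F$ be a function field.
	The terms of the spectral sequence in (N1) which contribute to $\Hbb^{p-n}(\Abb^p_F,C)$ are the groups $H^{p-n+j}(\Abb^p_F,H_jC)$.
	They vanish by Lemma \ref{support}, since $p-n+j>p-(m-j)$.
	Lemma \ref{sing} (2) now gives $\Hbb^{-n}(F,L_\A C)=0$.

	Thus every section of the presheaf $\Hbb^{-n}(-,L_\A C)$ vanishes on a dense open subset.
	By Lemma \ref{generic}, all stalks of this presheaf are zero.
	Its associated sheaf is $H_n(L_\A C)$.
\end{proof}

\section{Main result}

Let $X$ be a smooth proper variety over $k$.
By Lemma \ref{local}, the morphism $\Zbb(X)\to\Zbb(\pi_0^\br(X))$ factors uniquely through $L_\A\Zbb(X)$.
Taking $H_0$ gives the comparison morphism of Theorem \ref{intro1}.

\begin{theorem}\label{main}
	Let $X$ be a smooth proper variety over a field $k$.
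	Then the morphism $H_0^\A(X)\to \Zbb(\pi_0^\br(X))$ induced by $X\to\pi_0^\br(X)$ is an isomorphism.
	In particular, the abelian group $H_0^\A(X)(k)$ is free on the set $X(k)/R$.
\end{theorem}

\begin{proof}
	Put $P=\pi_0^\br(X)$.
	Since $\Zbb(P)$ is $\A$-invariant, the morphism $\Zbb(X)\to\Zbb(P)$ extends to $\Sing\Zbb(X)\to\Zbb(P)$.
	Its cone is
	$$
		C=\bigl(\cdots\to\Zbb(X)^{\Delta^1}\to\Zbb(X)\to\Zbb(P)\bigr),
	$$
	with $\Zbb(P)$ in degree $0$.
	We check the hypothesis of Theorem \ref{connectivity} with $m=2$.
	There is nothing to check for $j<0$ or $j\geq2$, and we may assume that $U$ is connected, with function field $F$.

	Let $j=0$.
	By Lemma \ref{local}, the group $H_0(C(U))$ is generated by the classes of the elements $\xi\in P(U)=X(F)/R$.
	As $U$ is normal and $X$ is proper, a representative of $\xi$ extends to a morphism $V\to X$, where $V\subset U$ is open and its complement has codimension $\geq2$.
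	This morphism maps to $\xi|_V$ in $P(V)=P(F)$, so the class of $\xi$ vanishes on $V$.
	For a linear combination of such classes, intersect the corresponding open sets.

	Let $j=1$.
	The kernel of the map $\Zbb[X(F)]\to\Zbb[X(F)/R]$, which is the last differential of $C(F)$, is generated by the elements $[\gamma(0)]-[\gamma(1)]$ with $\gamma\in X(\Abb^1_F)$.
	These are boundaries, so $H_1(C(F))=0$.
	Hence every element of $H_1(C(U))$ vanishes on a dense open subset.

	Theorem \ref{connectivity} therefore gives $H_0(L_\A C)=H_1(L_\A C)=0$.
	By Lemma \ref{local} and Lemma \ref{sing} (1), there is a distinguished triangle
	$$
		L_\A\Zbb(X)\to\Zbb(P)\to L_\A C\to L_\A\Zbb(X)[1].
	$$
	Its long exact sequence shows that $H_0^\A(X)\to\Zbb(P)$ is an isomorphism.
	The last assertion follows because $\Zbb(P)(k)=\Zbb[X(k)/R]$.
\end{proof}

\end{document}
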